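\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde L}
\newcommand{\tN}{\widetilde{\mc N}}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\rk}{rk}
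\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Multiplicities by counting Whittaker vectors]{Multiplicities of standard Whittaker modules\\ by counting Whittaker vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.-W.~Chen's theorem expressing the composition multiplicities of standard Whittaker modules over a classical Lie superalgebra of type I through those of Verma modules. The proof rests on one inequality, which bounds a number of Whittaker vectors by a rank. Its inputs are Kostant's theorem on nonsingular Whittaker modules and textbook facts on Verma modules. Backelin's theorem for Lie algebras is not assumed: it follows from the same argument, as does the classification of simple Whittaker modules. We also deduce the Mili\v{c}i\'c--Soergel equivalence for Lie superalgebras formally from the one for Lie algebras.
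\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Kostant \cite{Ko} described the Whittaker modules over a complex semisimple Lie algebra that belong to a nonsingular character of the nilradical. For other characters, McDowell \cite{Mc} and Mili\v{c}i\'c and Soergel \cite{MS} induced Kostant's modules from a Levi subalgebra, and so obtained the \emph{standard Whittaker modules}. Their composition multiplicities were found in \cite{MS} for integral central characters. Backelin \cite{B} settled the general case by means of an exact functor defined on the BGG category $\mc O$. Geometric approaches were later developed in \cite{Ro,Zh}.

\subsection{}
For Lie superalgebras the subject begins with \cite{BCW}. Chen \cite{Ch} then proved three theorems, recalled below under their original letters: a classification of simple modules, an equivalence with Harish-Chandra bimodules, and a multiplicity formula in type I. Chen and Cheng gave another proof of the formula, valid beyond type I \cite{CC1}, and have recently treated the queer series \cite{CC2}.

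Our main purpose is to prove the multiplicity formula, Theorem C, directly. The proofs in \cite{Ch,CC1} start from Backelin's results for Lie algebras, namely that his functor is exact and has the expected values \cite[Lemma 3.2, Proposition 6.9]{B}. The proof given here needs none of these results.

\subsection{}\label{setup}
Let $\g=\g_\oa\oplus\g_\ob$ be a finite-dimensional complex Lie superalgebra which is \emph{classical}, that is, semisimple as a $\g_\oa$-module. Fix a triangular decomposition $\g_\oa=\n_\oa^-\oplus\h\oplus\n_\oa$ and a character $\zeta$ of $\n_\oa$. The simple roots on whose root spaces $\zeta$ is non-zero determine a Levi subalgebra $\fl=\n_\zeta^-\oplus\h\oplus\n_\zeta$ of $\g_\oa$, with Weyl group $W_\zeta$. Write $\g_\oa=\fu_\oa^-\oplus\fl\oplus\fu_\oa$, where $\n_\oa=\n_\zeta\oplus\fu_\oa$. For Theorems A and C we assume that this decomposition is extended to
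\[
\g=\fu^-\oplus\fl\oplus\fu
\]
in one of the following two ways.
\begin{itemize}
\item[(i)] $\g$ is of \emph{type I}, so that it has a $\mathbb Z$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\g_\oa$. We put $\fu=\fu_\oa\oplus\g_1$ and $\fu^-=\fu^-_\oa\oplus\g_{-1}$. Here $\zeta$ is arbitrary.
\item[(ii)] The decomposition is \emph{parabolic}: for some $H\in\h$, the operator $\ad H$ has real eigenvalues, and $\fu^-,\fl,\fu$ are the sums of its negative, zero and positive eigenspaces.
\end{itemize}

For an $\fl$-module $V$, put $\Delta(V)=U(\g)\otimes_{U(\fl\oplus\fu)}V$, with $\fu V=0$. For $\la\in\h^*$, let $M_\fl(\la)$ be the Verma module over $\fl$ of highest weight $\la$, let $L_\fl(\la)$ be its simple quotient, and let $\chi_\la\colon Z(\fl)\to\C$ be its central character. Set
\[
Q=U(\fl)\otimes_{U(\n_\zeta)}\C_\zeta,\qquad Y(\la)=Q/(\ker\chi_\la)Q .
\]
The Verma modules and the standard Whittaker modules over $\g$ are
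\[
\tM(\la)=\Delta(M_\fl(\la)),\qquad \tM(\la,\zeta)=\Delta(Y(\la)).
\]
In case (i), induction in stages shows that these are the Kac modules of the corresponding $\g_\oa$-modules, as in \cite{Ch}. We write $\tL(\la)$ for the simple quotient of $\tM(\la)$. Simple modules are always considered up to a shift of parity.

\subsection{}
Let $\tN(\zeta)$ be the category of finitely generated $\g$-modules which are locally finite over $Z(\g_\oa)$ and on which $x-\zeta(x)$ is locally nilpotent for every $x\in\n_\oa$. Weyl groups act on $\h^*$ by the dot-action $w\cdot\la=w(\la+\rho_\oa)-\rho_\oa$. The first statement combines \cite[Theorem A]{Ch} with its type I version in \cite[Section 3.2]{Ch}.

\begin{thmA}
Assume \textup{(i)} or \textup{(ii)}. Each $\tM(\la,\zeta)$ lies in $\tN(\zeta)$ and has a unique simple quotient $\tL(\la,\zeta)$. These quotients exhaust the simple objects of $\tN(\zeta)$, and
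\[
\tM(\la,\zeta)\cong\tM(\mu,\zeta)\iff \tL(\la,\zeta)\cong\tL(\mu,\zeta)\iff \mu\in W_\zeta\cdot\la .
\]
\end{thmA}

\subsection{}
The second statement concerns a summand $\tN(\Lambda,\zeta)$ of $\tN(\zeta)$ and a category $\mc B_\la$ of Harish-Chandra $(\g,\g_\oa)$-bimodules. Both are defined in Section \ref{secHC}.

\begin{thmB}
Let $\g$ be any classical Lie superalgebra. Let $\la$ be a dominant weight whose stabilizer in the Weyl group of $\g_\oa$ is $W_\zeta$, and let $\Lambda$ be its coset modulo integral weights. Then $\mc B_\la$ and $\tN(\Lambda,\zeta)$ are equivalent.
\end{thmB}

For this statement we take the Lie algebra case from \cite{MS}, as \cite{Ch} does. Only the passage to superalgebras is simplified: a formal argument replaces the study of projective objects and cokernel categories. Theorems A and C do not depend on it.

\subsection{}
A weight $\nu$ is \emph{$\n_\zeta$-antidominant} if $\langle\nu+\rho_\oa,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for all roots $\alpha$ of $\n_\zeta$. We can now state the main theorem.

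\begin{thmC}
Assume \textup{(i)} or \textup{(ii)}. For all $\la,\mu\in\h^*$ we have
\[
[\tM(\la,\zeta):\tL(\mu,\zeta)]=\sum_\nu\,[\tM(\la):\tL(\nu)],
\]
where $\nu$ ranges over the $\n_\zeta$-antidominant weights in $W_\zeta\cdot\mu$.
\end{thmC}

Case (i) is \cite[Theorem C]{Ch}. In this case we do not require $\fl$ to be a Levi subalgebra of $\g$, so that, for example, every $\zeta$ is allowed for $\mathfrak{psl}(n|n)$. Case (ii) contains the formula of \cite[Theorem 1]{CC1}, and the case $\g=\g_\oa$ is Backelin's theorem \cite[Theorem 6.2]{B}.

\subsection{}
The idea of the proof is as follows. For $A$ in the category $\mc O$ of $\fl$, the space of Whittaker vectors in the completion of $A$ has dimension at most the rank of $A$ over $U(\n_\zeta^-)$. For the tensor product of a Verma module with a finite-dimensional module, enough Whittaker vectors are visible to give equality. Equality then holds for all subquotients. This one count shows both that Backelin's functor is exact where we need it and that it takes $\tM(\la)$ to $\tM(\la,\zeta)$. Its values on simple modules are read off from $\fu$-invariants.

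Several ingredients are due to others. The functor is a variant of Backelin's, and Whittaker vectors in completed Verma modules go back to Kostant \cite{Ko}; see also \cite{BR}. A relation between the number of Whittaker vectors and the size of a module occurs in the work of Matumoto \cite{Ma}. Reduction to $\fl$, one eigenspace of a central element at a time, is used in \cite[Section 3]{CC1}, which is the closest earlier proof, and in \cite{ER}. Section \ref{secA} adapts the usual highest weight argument \cite{Mc,MS,Ch}. The contribution of this paper is to replace Backelin's results by the count in Lemma \ref{simple} and Proposition \ref{count}.

\subsection{}
Section \ref{secpre} states Kostant's theorem and the facts on Verma modules that we use. Theorem A is proved in Section \ref{secA}, Theorem C in Section \ref{secC}, and Theorem B in Section \ref{secHC}.

\section{Preliminaries}\label{secpre}

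\subsection{}\label{grading}
Cases (i) and (ii) can be treated together. In case (i), choose $H\in\h\cap[\g_\oa,\g_\oa]$ on which the simple roots of $\fl$ vanish and the other simple roots of $\g_\oa$ take the value $1$. Give the $t$-eigenspace of $\ad H$ in $\g_j$ the degree $t+jN$, for a fixed large $N$. In case (ii), grade $\g$ by the eigenvalues of $\ad H$. In both cases $\g$ becomes an $\mathbb R$-graded Lie superalgebra whose parts of negative, zero and positive \emph{degree} are $\fu^-$, $\fl$ and $\fu$.

The element $H$ is central in $\fl$. We write $A^c$ for its $c$-eigenspace in a module $A$. Let $E=U(\fu^-)$, with the adjoint action of $\fl$. The eigenvalues of $\ad H$ on $\fu^-_\oa$ are negative, and an odd generator occurs at most once in a PBW monomial. Hence each $E^t$ is a finite-dimensional weight module over $\fl$. If $H$ acts on an $\fl$-module $V$ by a scalar $c$, then $\Delta(V)$ is the direct sum of the $\fl$-modules
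\begin{equation}\label{pieces}
\Delta(V)^{c+t}\cong E^t\otimes V .
\end{equation}

\subsection{}
Let $\mc K$ be the category of all $\fl$-modules on which $x-\zeta(x)$ is locally nilpotent for every $x\in\n_\zeta$. It contains $Q$, and it is closed under subquotients, extensions and tensor products with finite-dimensional modules. For $X\in\mc K$ put
\[
\Wh(X)=\{v\in X\mid xv=\zeta(x)v\text{ for all }x\in\n_\zeta\},\qquad \wh(X)=\dim\Wh(X).
\]
The character $\zeta$ is nonsingular for $\fl$, so the following theorem applies. It is the only result on Whittaker modules that we quote in proving Theorems A and C.

\begin{thm}[Kostant]\label{kostant}
The functor $\Wh$ is an equivalence from $\mc K$ to the category of $Z(\fl)$-modules, with inverse $Q\otimes_{Z(\fl)}-$.
\end{thm}

See \cite[Sections 2--4]{Ko}. In this form it is the principal nilpotent case of \cite[Theorem 6.1]{GG}; the center of $\fl$ only adds commuting operators on both sides. We will use the following immediate consequences.
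\begin{itemize}
\item The function $\wh$ is additive on short exact sequences, and it vanishes only on the zero module.
\item The module $Q$ is projective in $\mc K$, and $\Hom_\fl(Q,-)=\Wh$.
\item The module $Y(\la)$ is simple, and $Y(\la)\cong Y(\mu)$ if and only if $\mu\in W_\zeta\cdot\la$.
\item A module $X\in\mc K$ with central character $\chi_\la$ is a direct sum of $\wh(X)$ copies of $Y(\la)$.
\end{itemize}

\begin{lem}\label{hom}
Let $X\in\mc K$, and let $F$ be a finite-dimensional $\n_\zeta$-module whose composition factors are all isomorphic to $\C_\zeta$. Then
\[
\dim\Hom_{\n_\zeta}(F,X)=\wh(X)\dim F .
\]
In particular, $\wh(V\otimes Y(\la))=\dim V$ for every finite-dimensional $\fl$-module $V$.
\end{lem}

\begin{proof}
The module $U(\fl)\otimes_{U(\n_\zeta)}F$ has a filtration with $\dim F$ quotients, each isomorphic to $Q$. Since $Q$ is projective in $\mc K$, the filtration splits. Applying $\Hom_\fl(-,X)$ gives the formula. For the last assertion take $F=V^*\otimes\C_\zeta$ and $X=Y(\la)$.
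\end{proof}

\subsection{}\label{verma}
Let $\mc O(\fl)$ be the BGG category of $\fl$. Its objects have finite length. The module $M_\fl(\nu)$ is simple if and only if $\nu$ is $\n_\zeta$-antidominant \cite[Theorem 4.8]{Hu}.

The noetherian domain $U(\n_\zeta^-)$ has a skew field of fractions $\mathbb D$, which is flat over it. So
\[
\rk A=\dim_{\mathbb D}\bigl(\mathbb D\otimes_{U(\n_\zeta^-)}A\bigr)
\]
is additive on $\mc O(\fl)$. A Verma module is free of rank one over $U(\n_\zeta^-)$, and its proper quotients have rank zero. Thus $\rk L_\fl(\nu)$ is $1$ if $M_\fl(\nu)$ is simple, and $0$ otherwise. Any simple submodule of a Verma module is torsion-free over $U(\n_\zeta^-)$, and is therefore itself a Verma module. Finally, if $V$ is a finite-dimensional weight module, then $V\otimes M_\fl(\la)$ is filtered by $\dim V$ Verma modules \cite[Theorem 3.6]{Hu}, so its rank is $\dim V$.

\section{Classification of simple Whittaker modules}\label{secA}

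In this section we prove Theorem A. We write $M^\fu$ for the $\fl$-module of vectors in $M$ that are killed by $\fu$.

\begin{lem}\label{top}
Let $V$ be a simple $\fl$-module on which $H$ acts by a scalar. Then $\Delta(V)$ has a unique simple quotient $L(V)$, and $L(V)^\fu\cong V$.
\end{lem}

\begin{proof}
Grade $\Delta=\Delta(V)$ with $V$ in degree zero, so that $\fu^-\Delta$ is the part of negative degree. The largest submodule $N_0$ contained in $\fu^-\Delta$ is graded.

A submodule $N\not\subseteq N_0$ maps onto the simple $\fl$-module $\Delta/\fu^-\Delta\cong V$. Hence $\Delta=N+\fu^-\Delta$, and by iteration $\Delta=N+(\fu^-)^k\Delta$ for all $k$. By \eqref{pieces}, the $H$-eigenspace containing $V$ involves only finitely many degrees, so it meets $(\fu^-)^k\Delta$ trivially for large $k$. Both summands are $H$-stable. Therefore $V\subseteq N$, and $N=\Delta$. So $L(V)=\Delta/N_0$ is the unique simple quotient.

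The space $L(V)^\fu$ is graded, and its part of degree zero is $V$. A homogeneous invariant of negative degree generates a submodule lying in negative degrees, and so it is zero.
\end{proof}

Taking $V=L_\fl(\nu)$, we obtain a simple quotient of $\tM(\nu)$. Thus
\begin{equation}\label{invL}
\tL(\nu)^\fu\cong L_\fl(\nu).
\end{equation}

\begin{lem}\label{inv}
If $M\in\tN(\zeta)$, then every non-zero submodule of $M$ meets $M^\fu$ non-trivially.
\end{lem}

\begin{proof}
Let $m\in M$ be non-zero. Since $\zeta$ vanishes on $\fu_\oa$, the elements of $\fu_\oa$ act locally nilpotently. So all but finitely many PBW monomials in a homogeneous basis of $\fu$ kill $m$. As $\fu$ has positive degrees, $\fu^km=0$ for large $k$. The last non-zero space $\fu^km$ consists of invariants.
\end{proof}

\begin{proof}[Proof of Theorem A]
The module $\tM(\la,\zeta)$ is generated by a vector on which $\n_\oa$ acts by $\zeta$, and $\ad\n_\oa$ is locally nilpotent on $U(\g)$. Hence each $x-\zeta(x)$, $x\in\n_\oa$, acts locally nilpotently. The algebra $Z(\g_\oa)$ acts by $\fl$-endomorphisms on each eigenspace $E^t\otimes Y(\la)$. These endomorphisms form a finite-dimensional algebra, by Theorem \ref{kostant} and Lemma \ref{hom}. So $\tM(\la,\zeta)\in\tN(\zeta)$.

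By Lemma \ref{top}, this module has a unique simple quotient $\tL(\la,\zeta)$, and $\tL(\la,\zeta)^\fu\cong Y(\la)$. This gives the criterion for isomorphism.

Let $S\in\tN(\zeta)$ be simple. By Lemma \ref{inv}, $S^\fu$ is a non-zero object of $\mc K$. On it, $Z(\g_\oa)$ acts through the Harish-Chandra homomorphism $Z(\g_\oa)\to Z(\fl)$, which makes $Z(\fl)$ a finite module. So $Z(\fl)$ acts locally finitely on $\Wh(S^\fu)\ne0$, and has an eigenvector there. This vector generates a copy of some $Y(\la)$ in $S^\fu$. By Frobenius reciprocity, $S$ is a quotient of $\tM(\la,\zeta)$.
\end{proof}

\section{The multiplicity formula}\label{secC}

In this section we prove Theorem C. We first count Whittaker vectors over $\fl$, and then apply the count to the eigenspaces of $H$ in a Verma module over $\g$.

\subsection{The functor $\Gamma$}
For a weight module $A$ over $\fl$, let $\overline A=\prod_{\mu\in\h^*}A_\mu$ be its completion. Define
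\[
\Gamma(A)=\Bigl\{a\in\bigoplus_{c\in\C}\overline{A^c}\ \Bigm|\ \text{for each $x\in\n_\zeta$, some power of $x-\zeta(x)$ kills $a$}\Bigr\}.
\]
Since $\ad x$ is nilpotent, the identity $(x-\zeta(x))ya=[x,y]a+y(x-\zeta(x))a$ shows that $\Gamma(A)$ is an $\fl$-submodule of $\overline A$, and a $\g$-submodule if $A$ is a $\g$-module. Thus $\Gamma$ is a left exact functor with values in $\mc K$, and $\Gamma(A)^c=\Gamma(A^c)$.

A weight vector of $\g$ kills an element of a completion if and only if it kills every component. Hence, for a weight module $M$ over $\g$,
\begin{equation}\label{invG}
\Gamma(M)^\fu=\Gamma(M^\fu).
\end{equation}

\subsection{Counting Whittaker vectors}

\begin{lem}\label{simple}
If $M_\fl(\nu)$ is simple, then $\Gamma(L_\fl(\nu))\cong Y(\nu)$. Otherwise $\Gamma(L_\fl(\nu))=0$.
\end{lem}

\begin{proof}
Put $L=L_\fl(\nu)$ and $R=U(\n_\zeta)$, and let $I$ be the kernel of $\zeta\colon R\to\C$. The automorphism $x\mapsto x+\zeta(x)$ of $R$ takes $I$ to the augmentation ideal, which is positively graded by the height of roots. So each $R/I^k$ is finite-dimensional, and $\bigcap_kI^k=0$.

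Regard $L$ as a right module through the Chevalley anti-involution. Then $L\cong R/J$ for a right ideal $J$ of $R$, and $J=0$ if and only if $M_\fl(\nu)$ is simple. The contravariant form identifies $\overline L$ with the full dual $L^*$. The vectors of $\overline L$ killed by $I^k$ therefore form the dual space of $R/(J+I^k)$. They also form the space $\Hom_{\n_\zeta}(R/I^k,\Gamma(L))$. By Lemma \ref{hom},
\[
\dim R/(J+I^k)=\wh(\Gamma(L))\,\dim R/I^k\qquad\text{for all }k\ge1 .
\]
If $J=0$, then $\wh(\Gamma(L))=1$. If $J\ne0$, then $J\not\subseteq I^k$ for some $k$, which forces $\wh(\Gamma(L))=0$. Since $\Gamma(L)$ has central character $\chi_\nu$, the lemma follows from Theorem \ref{kostant}.
\end{proof}

By Section \ref{verma}, $M_\fl(\la)$ contains a simple Verma module, necessarily with central character $\chi_\la$. So Lemma \ref{simple} provides an embedding
\begin{equation}\label{emb}
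Y(\la)\hookrightarrow\Gamma(M_\fl(\la))\qquad\text{for every }\la\in\h^* .
\end{equation}
Let us call $A\in\mc O(\fl)$ \emph{tight} if $\wh(\Gamma(A))=\rk A$.

\begin{prop}\label{count}\leavevmode
\begin{itemize}
\item[(1)] For every $A\in\mc O(\fl)$ we have $\wh(\Gamma(A))\le\rk A$.
\item[(2)] Let $0\to A'\to A\to A''\to0$ be exact, with $A$ tight. Then $A'$ and $A''$ are tight, and $\Gamma(A)\to\Gamma(A'')$ is surjective.
\item[(3)] Let $V$ be a finite-dimensional weight module over $\fl$. Then $V\otimes M_\fl(\la)$ is tight, and \eqref{emb} induces an isomorphism $V\otimes Y(\la)\to\Gamma(V\otimes M_\fl(\la))$.
\end{itemize}
\end{prop}

\begin{proof}
Consider any short exact sequence $0\to A'\to A\to A''\to0$ in $\mc O(\fl)$, and let $C$ be the cokernel of $\Gamma(A)\to\Gamma(A'')$. Since $\Gamma$ is left exact and $\wh$ is additive,
\begin{equation}\label{add}
\wh(\Gamma(A))+\wh(C)=\wh(\Gamma(A'))+\wh(\Gamma(A'')).
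\end{equation}
Simple modules are tight by Lemma \ref{simple}, so (1) follows by induction on the length.

By (1), the right-hand side of \eqref{add} is at most $\rk A'+\rk A''=\rk A$. If $A$ is tight, it follows that $A'$ and $A''$ are tight and that $\wh(C)=0$. Hence $C=0$, which proves (2).

We have $V\otimes\overline{M_\fl(\la)}=\overline{V\otimes M_\fl(\la)}$, and $V\otimes Y(\la)\in\mc K$. So \eqref{emb} embeds $V\otimes Y(\la)$ in $\Gamma(V\otimes M_\fl(\la))$. By Lemma \ref{hom} and (1),
\[
\dim V=\wh(V\otimes Y(\la))\le\wh\bigl(\Gamma(V\otimes M_\fl(\la))\bigr)\le\rk(V\otimes M_\fl(\la))=\dim V .
\]
Equality holds throughout, so the cokernel of the embedding is zero. This proves (3).
\end{proof}

\subsection{Verma modules and simple modules over $\g$}

\begin{thm}\label{functor}
Let $\la,\nu\in\h^*$.
\begin{itemize}
\item[(1)] $\Gamma(\tM(\la))\cong\tM(\la,\zeta)$.
\item[(2)] $\Gamma$ preserves every short exact sequence whose middle term is a subquotient of $\tM(\la)$.
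\item[(3)] $\Gamma(\tL(\nu))\cong\tL(\nu,\zeta)$ if $\nu$ is $\n_\zeta$-antidominant, and $\Gamma(\tL(\nu))=0$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
Since $M_\fl(\la)\subseteq\tM(\la)^\fu$, formulas \eqref{emb} and \eqref{invG} embed $Y(\la)$ in $\Gamma(\tM(\la))^\fu$. Frobenius reciprocity gives a $\g$-homomorphism $\tM(\la,\zeta)\to\Gamma(\tM(\la))$. By \eqref{pieces}, on the eigenspaces of $H$ it is the map
\[
E^t\otimes Y(\la)\longrightarrow\Gamma(E^t\otimes M_\fl(\la))
\]
of Proposition \ref{count}(3), which is bijective. This proves (1).

The eigenspaces $E^t\otimes M_\fl(\la)$ of $\tM(\la)$ are tight. By Proposition \ref{count}(2), so are the eigenspaces of its subquotients. Applying Proposition \ref{count}(2) to each of these eigenspaces gives (2).

Put $X=\Gamma(\tL(\nu))$. By (1) and (2), $X$ is a quotient of $\tM(\nu,\zeta)$. So $X$ lies in $\tN(\zeta)$ and is generated by $X^\fu$. By \eqref{invG} and \eqref{invL},
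\[
X^\fu\cong\Gamma(L_\fl(\nu)).
\]
We now use Lemma \ref{simple}. If $\nu$ is not $\n_\zeta$-antidominant, then $X^\fu=0$, so $X=0$. Otherwise $X^\fu$ is a simple $\fl$-module. By Lemma \ref{inv}, every non-zero submodule of $X$ contains $X^\fu$, and hence equals $X$. Thus $X$ is the simple quotient of $\tM(\nu,\zeta)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem C]
The module $\tM(\la)$ restricts to an object of the category $\mc O$ of $\g_\oa$. So it has a finite composition series, whose factors are simple highest weight modules $\tL(\nu)$. By Theorem \ref{functor}, applying $\Gamma$ to this series gives a filtration of $\tM(\la,\zeta)$. A factor $\tL(\nu)$ becomes $\tL(\nu,\zeta)$ if $\nu$ is $\n_\zeta$-antidominant, and zero otherwise. By Theorem A, $\tL(\nu,\zeta)\cong\tL(\mu,\zeta)$ exactly when $\nu\in W_\zeta\cdot\mu$. The formula follows.
\end{proof}

\begin{rem}
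Every object of $\mc O(\fl)$ is a quotient of a finite direct sum of modules of the form $V\otimes M_\fl(\la)$; see the proof of \cite[Theorem 3.8]{Hu}. So every object is tight, and $\Gamma$ is exact on the whole category $\mc O$ of $\g$. We did not need this above.
\end{rem}

\section{The equivalence with Harish-Chandra bimodules}\label{secHC}

In this section $\g$ is any classical Lie superalgebra, and we drop the assumptions (i) and (ii). Put $U=U(\g_\oa)$ and $\tU=U(\g)$. Let $\la$ and $\Lambda$ be as in Theorem B. Here \emph{dominant} means that $\langle\la+\rho_\oa,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all roots $\alpha$ of $\n_\oa$.

\subsection{The categories}
Let $\mc H_\la$ be the category of finitely generated $(U,U)$-bimodules which are sums of finite-dimensional simple modules under the adjoint action, and which are killed on the right by a power of the maximal ideal of $Z(\g_\oa)$ attached to $\la$. Let $\mc N(\zeta)$ be the analogue of $\tN(\zeta)$ for $\g_\oa$. Let $\mc N(\Lambda,\zeta)$ consist of those of its objects in which all generalized eigenvalues of $Z(\fl)$ are of the form $\chi_\mu$, with $\mu\in\Lambda$.

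The category $\mc B_\la$ consists of the $(\tU,U)$-bimodules that restrict to objects of $\mc H_\la$. The category $\tN(\Lambda,\zeta)$ consists of the $\tU$-modules that restrict to objects of $\mc N(\Lambda,\zeta)$. These agree with the categories of \cite[Section 4]{Ch}, because $\tU$ is a finite $U$-module.

For $n\ge1$ put $M^n=U\otimes_{U(\fl\oplus\fu_\oa)}Q/(\ker\chi_\la)^nQ$. We quote the following result from \cite[Theorems 5.1 and 5.3]{MS}.

\begin{thm}[Mili\v{c}i\'c--Soergel]\label{MS}
The functor $T(X)=\varprojlim_n X\otimes_UM^n$ is an equivalence from $\mc H_\la$ to $\mc N(\Lambda,\zeta)$.
\end{thm}

It is stated there for semisimple Lie algebras. The reductive case follows, since on each side the center of $\g_\oa$ only adds a decomposition by its characters and a commuting nilpotent action.

\subsection{Lifting the equivalence}
We use the standard fact that an equivalence which intertwines two monads lifts to their categories of modules, and spell it out in the case at hand.

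\begin{proof}[Proof of Theorem B]
We work with $\mathbb Z_2$-graded objects, applying $T$ to each homogeneous part. Consider the functor $G=\tU\otimes_U-$ on $U$-modules and on $(U,U)$-bimodules. The unit and the product of $\tU$ give natural maps $\eta_X\colon X\to GX$ and $m_X\colon G^2X\to GX$. An extension of the left action of $U$ on $X$ to $\tU$ is the same as an even morphism $a\colon GX\to X$ such that
\begin{equation}\label{monad}
a\circ\eta_X=\mathrm{id}_X,\qquad a\circ G(a)=a\circ m_X .
\end{equation}
A morphism is $\tU$-linear exactly when it commutes with the maps $a$.

By the PBW theorem, $GX\cong\bigwedge\g_\ob\otimes X$, so $G$ preserves $\mc H_\la$. Also, $\tU$ is a free right $U$-module of finite rank, so $G$ commutes with inverse limits. Associativity of the tensor product now gives a natural isomorphism $TG\cong GT$. It is compatible with $\eta$ and $m$, because these maps involve only the factors $\tU$ on the left. By Theorem \ref{MS}, it follows that $G$ also preserves $\mc N(\Lambda,\zeta)$.

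Since $T$ is fully faithful, $a\mapsto T(a)$ is a bijection between the solutions of \eqref{monad} for $X$ and those for $T(X)$. For the same reason, a morphism $f$ is $\tU$-linear if and only if $T(f)$ is. Since $T$ is essentially surjective, it lifts to an equivalence $\mc B_\la\to\tN(\Lambda,\zeta)$.
\end{proof}

\begin{thebibliography}{BCW}

\bibitem[B]{B} E.~Backelin, \emph{Representation of the category $\mc O$ in Whittaker categories}, Internat. Math. Res. Notices (1997), no.~4, 153--172.

\bibitem[BCW]{BCW} I.~Bagci, K.~Christodoulopoulou and E.~Wiesner, \emph{Whittaker categories and Whittaker modules for Lie superalgebras}, Comm. Algebra \textbf{42} (2014), 4932--4947.

\bibitem[BR]{BR} A.~Brown and A.~Romanov, \emph{Contravariant pairings between standard Whittaker modules and Verma modules}, J. Algebra \textbf{609} (2022), 145--179.

\bibitem[Ch]{Ch} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, Comm. Math. Phys. \textbf{388} (2021), 351--383; arXiv:2101.08107.

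\bibitem[CC1]{CC1} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker categories of quasi-reductive Lie superalgebras and quantum symmetric pairs}, Forum Math. Sigma \textbf{12} (2024); arXiv:2208.08778.

\bibitem[CC2]{CC2} C.-W.~Chen and S.-J.~Cheng, \emph{Whittaker modules and representations of finite $W$-algebras of queer Lie superalgebras}, arXiv:2512.24030.

\bibitem[ER]{ER} J.~N.~Eberhardt and A.~Romanov, \emph{Two proofs of a Jantzen conjecture for Whittaker modules}, arXiv:2407.16330.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mc O$}, Graduate Studies in Mathematics \textbf{94}, Amer. Math. Soc., 2008.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

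\bibitem[Ma]{Ma} H.~Matumoto, \emph{Whittaker vectors and the Goodman--Wallach operators}, Acta Math. \textbf{161} (1988), 183--241.

\bibitem[Mc]{Mc} E.~McDowell, \emph{On modules induced from Whittaker modules}, J. Algebra \textbf{96} (1985), 161--177.

\bibitem[MS]{MS} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997), 503--520.

\bibitem[Ro]{Ro} A.~Romanov, \emph{A Kazhdan--Lusztig algorithm for Whittaker modules}, arXiv:1809.03622.

\bibitem[Zh]{Zh} Q.~Zhao, \emph{Kazhdan--Lusztig algorithm for Whittaker modules with arbitrary infinitesimal characters}, arXiv:2112.07132.

\end{thebibliography}

\end{document}
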